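\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eqd}{\stackrel{d}{=}}

\begin{document}

\title[Absorption times of discrete Whittaker processes]
{Absorption times of discrete Whittaker processes via the difference Toda chain with a boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove the relation, conjectured by O'Connell, between the absorption time of the discrete Whittaker process started from infinity and the maximal height of non-intersecting Brownian bridges. The proof diagonalizes a $q$-deformed transfer operator by $t=0$ Macdonald-Koornwinder polynomials. It also gives the absorption laws for the root systems $B_r$ and $C_r$, and it implies Tracy-Widom fluctuations at large rank in types $A$ and $B$.
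\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
The series coefficients of the fundamental Whittaker function of the open quantum Toda chain obey a recurrence with positive terms. O'Connell \cite{oco:discrete} turned this recurrence into a Markov chain on $\mathbb{Z}_{\geq0}^r$, the discrete Whittaker process. He showed that it is a projection of a local dynamics on reverse plane partitions and that it can be started from infinity. It then reaches the origin at a finite time $T$. For $r=1$ this time is a sum of independent exponential variables with rates $1,4,9,\ldots$, and for $r=2$ it is distributed as the sum of two independent copies of that series. By classical identities \cite{bpy}, $\sqrt{T/2}$ has in these two cases the law of the maximum of a reflected Brownian bridge and of a Brownian excursion, respectively. In Ref. \cite{oco:absorption} O'Connell conjectured that such a relation persists in higher rank, with non-intersecting bridges in place of a single one. The maximal heights of these ensembles are tied to Yang-Mills theory on the sphere and to the Tracy-Widom laws \cite{fms,lie}.

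Here we prove this relation in every rank: $T/2$ has the law of the squared maximal height of $N$ non-intersecting reflected Brownian bridges if $r=2N-1$, and of $N$ non-intersecting Brownian excursions if $r=2N$. We also find the law of $T$ for the Toda chains of types $B_r$ and $C_r$. The first involves two independent ensembles of bridges, and the second is a $U(r)$ Yang-Mills partition function with a theta term. To our knowledge none of these laws had been established for general $r$.

Our tool comes from van Diejen and Emsiz \cite{die-ems}, who diagonalized a difference Toda chain with a boundary interaction by the $t=0$ degeneration of the Macdonald-Koornwinder polynomials \cite{koo}. We discretize time and regard the first $k$ values of each coordinate of the process as a configuration of their chain with $k$ particles. The passage from one coordinate to the next is then a transfer operator that their eigenfunctions diagonalize. The absorption time is reached as $k\to\infty$ and $q\to1$.

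Several ingredients have antecedents. In type $A$ the discretized chain is that of Fulman \cite{ful}, and its normalization solves the fermionic recursion of Ref. \cite{ffjmm}. Expanding powers of a theta function in $t=0$ Macdonald polynomials is the method of Cherednik and Feigin \cite{che-fei} for reduced root systems. The type $A$ case of the $q$-series identity in Proposition \ref{det:prp} is known. It is due to Stoyanovsky \cite{sto} for even $r$. For odd $r$ it was conjectured by Warnaar and Zudilin \cite{war-zud} and proved by Creutzig and Garner \cite{cre-gar}. The type $B$ series with $k=1$ was written as a Wronskian in Ref. \cite{ctw}, and a level-one factorization resembling the one in Theorem \ref{main:thm}(ii) appears in Ref. \cite{mil}. We derive the $q$-series that we need by a single argument, but they serve only as an intermediate step.

Section \ref{sec2} defines the processes and the ensembles of bridges. The $q$-Whittaker basis is constructed in Section \ref{sec3} and applied to the discretized process in Section \ref{sec4}. Section \ref{sec5} converts the resulting $k$-fold integrals into determinants whose size is independent of $k$. The limit $q\to1$ is justified in Section \ref{sec6}, and Section \ref{sec7} contains the main theorem and its large-rank consequence. The classical identities used along the way are stated in an appendix.

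\section{Whittaker processes and non-intersecting bridges}\label{sec2}
\subsection{The Markov chain}
Let $\alpha_i=e_i-e_{i+1}$ for $1\leq i<r$, and let $\alpha_r$ be $e_r-e_{r+1}$, $e_r$ or $2e_r$ in types $A_r$, $B_r$ and $C_r$, respectively. For $n\in\mathbb{Z}_{\geq0}^r$ put $|n|:=n_1+\cdots+n_r$ and $E(n):=\frac12\|\sum_in_i\alpha_i\|^2$. With $n_0:=0$ this reads
\begin{equation}\label{E}
2E(n)=\sum_{i=1}^{r-1}(n_i-n_{i-1})^2+
\begin{cases}
(n_r-n_{r-1})^2+n_r^2&(A_r),\\
(n_r-n_{r-1})^2&(B_r),\\
(2n_r-n_{r-1})^2&(C_r).
\end{cases}
\end{equation}
We fix $c>0$ such that $E(n)\geq c|n|^2$. The coefficients of the fundamental Whittaker function with zero spectral parameter are determined by
\begin{equation}\label{rec}
\mathsf a(0)=1,\qquad E(n)\,\mathsf a(n)=\sum_{i=1}^r\mathsf a(n-e_i),
\end{equation}
where $\mathsf a$ vanishes outside $\mathbb{Z}_{\geq0}^r$. The discrete Whittaker process jumps from $n$ to $n-e_i$ at rate $\mathsf a(n-e_i)/\mathsf a(n)$, so it leaves $n$ at total rate $E(n)$.

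Let $T_n$ be the time needed to reach $0$ from $n$. We show in Proposition \ref{limit:prp} that $T_n$ converges in law as $\min_in_i\to\infty$. The limit is the \emph{absorption time from infinity}, written $T$, or $T(A_r)$, $T(B_r)$, $T(C_r)$. By the Markov property, this is the absorption time of any version of the process on $(0,\infty)$ all of whose coordinates tend to infinity at time $0$.

In type $A_r$ such a version arises as follows \cite{oco:discrete}. Consider reverse plane partitions $(\pi_{ij})_{i,j\geq1,\,i+j\leq r+1}$, with $\pi_{0j}=\pi_{i0}=0$, in which $\pi_{ij}$ decreases by one at rate $(\pi_{ij}-\pi_{i-1,j})(\pi_{ij}-\pi_{i,j-1})$. This dynamics has a unique entrance law from $\pi\equiv+\infty$, under which $n_i=\pi_{i,r+1-i}$ is the chain above. So $T(A_r)$ is the time at which the whole array vanishes.

\subsection{The bridges}
Take $N$ Brownian bridges of unit duration from $0$ to $0$, conditioned not to meet. They are either reflected at the origin (sign $+$) or conditioned to stay positive (sign $-$). Let $M_N^\pm$ be the maximum of the top path, with $M_0^\pm:=0$. As usual, these laws are defined by letting distinct positive endpoints tend to $0$. Put
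\begin{subequations}
\begin{align}
\Gamma(\xi,\eta;x)&:=e^{\xi\eta+(\eta-\xi)x-x^2/2}=e^{(\xi^2+\eta^2)/2}e^{-(\xi-\eta+x)^2/2},\label{Gamma}\\
K_L^\pm(\xi,\eta)&:=\sum_{m\in\mathbb{Z}}(\mp1)^m\bigl(\Gamma(\xi,\eta;Lm)\pm\Gamma(\xi,-\eta;Lm)\bigr).\label{K}
\end{align}
\end{subequations}
By the method of images, $(2\pi)^{-1/2}e^{-(\xi^2+\eta^2)/2}K_L^\pm(\xi,\eta)$ is the time-one transition density of Brownian motion killed at $L/2$ and reflected ($+$) or killed ($-$) at $0$. The Karlin-McGregor formula \cite{kar-mcg} therefore gives
\begin{equation}\label{G}
\Prob(M_N^\pm<L/2)=G_N^\pm(L;0,0),\qquad
G_N^\pm(L;\xi,\eta):=\frac{\det[K_L^\pm(\xi_i,\eta_j)]_{i,j=1}^N}{\det[e^{\xi_i\eta_j}\pm e^{-\xi_i\eta_j}]_{i,j=1}^N}.
\end{equation}
The entries are entire, and even ($+$) or odd ($-$) in each variable. Both determinants may thus be divided by the Vandermonde products in the $\xi_i^2$ and the $\eta_j^2$, and in the odd case also by $\prod_i\xi_i\eta_i$. After this division the denominator is nonzero at the origin. Hence $G_N^\pm$ is jointly continuous for $L>0$ and $(\xi,\eta)$ near $0$.

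\section{The $q$-Whittaker basis}\label{sec3}
Fix $k\geq1$ and $q\in(0,1)$, and put $s:=-q^{1/2}$. We write $(x;\sigma)_m:=\prod_{l=0}^{m-1}(1-x\sigma^l)$. Several arguments, or exponents $\pm$, indicate the product over all choices. Let $\Lambda$ be the set of partitions with at most $k$ parts, and let
\[
(q)_\lambda:=\prod_{j=1}^k(q;q)_{\lambda_j-\lambda_{j+1}}\qquad(\lambda\in\Lambda,\ \lambda_{k+1}=0).
\]
We denote by $P_\lambda$ the Macdonald symmetric function with parameters $(q,0)$, and set $Q_\lambda:=P_\lambda/(q)_\lambda$. For $\sigma\in(-1,1)$ and $b\in(-1,1]$ define
\begin{equation}\label{functional}
\langle f\rangle_{\sigma,b}:=\frac{(\sigma;\sigma)_\infty^k}{2^kk!}\int f(z)\prod_{j}\frac{(z_j^{\pm2};\sigma)_\infty}{(bz_j^{\pm1};\sigma)_\infty}\prod_{i<j}(z_i^{\pm1}z_j^{\pm1};\sigma)_\infty\,\mathrm dz,
\end{equation}
where $\mathrm dz$ is the Haar probability measure on the torus $|z_1|=\cdots=|z_k|=1$. This is the $t=0$ Macdonald-Koornwinder weight with base $\sigma$ and a single nonzero boundary parameter $b$. It is bounded, also for $b=1$.

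Define Laurent polynomials $p_\lambda(z)$, invariant under permutations and inversions of the variables, by
\begin{equation}\label{gen}
\Pi(x;z):=\frac{\prod_i(sx_i;q)_\infty\prod_{i<j}(x_ix_j;q)_\infty}{\prod_{i,j}(x_iz_j^{\pm1};q)_\infty}=\sum_{\lambda\in\Lambda}p_\lambda(z)Q_\lambda(x_1,\ldots,x_k).
\end{equation}
(For Cauchy kernels of this kind see Ref. \cite{rai}.) Finally, let
\[
\theta(z):=\prod_{j=1}^k(sz_j^{\pm1};q)_\infty .
\]

\begin{proposition}[Diagonalization]\label{diag:prp}
The $p_\lambda$ form a basis of the invariant Laurent polynomials, and
\begin{equation}\label{orth}
\langle p_\lambda p_\mu\rangle_{q,s}=\delta_{\lambda\mu}(q)_\lambda,\qquad
\langle p_\lambda p_\mu\rangle_{q,0}=q^{\|\lambda-\mu\|^2/2}.
\end{equation}
On the torus $|p_\mu|$ is bounded by a polynomial in $\mu_1$, and
\begin{equation}\label{eigen}
\sum_{\mu\in\Lambda}\frac{q^{\|\lambda-\mu\|^2/2}}{(q)_\mu}\,p_\mu(z)=\theta(z)\,p_\lambda(z).
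\end{equation}
\end{proposition}

\begin{proof}
By the Cauchy identity \eqref{cauchy}, $\Pi$ is the product of $\sum_\mu P_\mu(z,z^{-1})Q_\mu(x)$ and a symmetric series in $x$ with constant term $1$. By the Pieri rule, $p_\lambda$ is therefore $P_\lambda(z,z^{-1})$ plus a combination of the $P_\mu(z,z^{-1})$ with $\mu\subsetneq\lambda$. So $p_\lambda$ is the orbit sum of $z^\lambda$ plus orbit sums that are lower in the hyperoctahedral dominance order. This gives the basis property.

Gustafson's integral \eqref{gustafson} yields
\[
\langle\Pi(x;\cdot)\Pi(x';\cdot)\rangle_{q,b}=\prod_i\frac{(sx_i,sx_i';q)_\infty}{(bx_i,bx_i';q)_\infty}\prod_{i,j}\frac1{(x_ix_j';q)_\infty}.
\]
We compare coefficients with Eq. \eqref{cauchy} for $b=s$ and with Eq. \eqref{warnaar} for $b=0$, and obtain Eq. \eqref{orth}.

The weight of $\langle\cdot\rangle_{q,s}$ is the Weyl density of $Sp(2k)$ times a strictly positive continuous function. Since $p_\mu$ is real on the torus and $(q)_\mu\leq1$, its coefficients in the basis of symplectic characters are bounded uniformly in $\mu$. Both the number and the dimensions of the characters that occur are polynomially bounded in $\mu_1$. This proves the bound on $|p_\mu|$.

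Lastly, $\langle\theta f\rangle_{q,s}=\langle f\rangle_{q,0}$. By Eq. \eqref{orth}, the left side of Eq. \eqref{eigen} is thus the orthogonal expansion of $\theta p_\lambda$. It converges uniformly, because $1/(q)_\mu\leq(q;q)_\infty^{-k}$.
\end{proof}

Triangularity and orthogonality identify the $p_\lambda$ with the deformed hyperoctahedral $q$-Whittaker functions of \cite[Sec.~7]{die-ems}, taken at $\hat t_1=-q^{1/2}$ with the other boundary parameters equal to zero. Eq. \eqref{eigen} thus exhibits the Gaussian kernel as a quantum integral of that difference Toda chain.

\section{The discretized process}\label{sec4}
A \emph{path} is a sequence $\mathbf n=(n(1),n(2),\ldots)$ in $\mathbb{Z}_{\geq0}^r$ that decreases weakly in each coordinate and is eventually zero. Its \emph{length} $\ell$ is the number of nonzero terms. Its weight is
\begin{equation}\label{weight}
W(\mathbf n):=\prod_{j\geq1}\frac{q^{E(n(j))}}{[n(j)-n(j+1)]},\qquad [m]:=\prod_{i=1}^r(q^{d_i};q^{d_i})_{m_i}.
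\end{equation}
Here all $d_i=1$, except that $d_r=2$ in type $C_r$. Let $Z_k$ be the total weight of the paths with $\ell\leq k$, and let $Z_\infty:=\lim_{k\to\infty}Z_k$.

\begin{proposition}[Integral Representation]\label{int:prp}
With $-z^2:=(-z_1^2,\ldots,-z_k^2)$, one has
\begin{equation}\label{Zint}
Z_k=\begin{cases}
\langle\theta(z)^r\rangle_{q,0}&(A_r),\\
\langle\theta(-z^2)^r\rangle_{s,0}&(B_r),\\
\langle\theta(-z^2)^r\rangle_{s,1}&(C_r).
\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
Starting from $p_0=1$, we apply Eq. \eqref{eigen} $r$ times. With $\lambda^{0}:=0$ this gives
\begin{equation}\label{power}
\theta^r=\sum_{\lambda^1,\ldots,\lambda^r\in\Lambda}\Bigl(\prod_{i=1}^r\frac{q^{\|\lambda^i-\lambda^{i-1}\|^2/2}}{(q)_{\lambda^i}}\Bigr)p_{\lambda^r},
\end{equation}
with absolute and uniform convergence on the torus. It remains to evaluate the three functionals on $p_\lambda$. The first is given by Eq. \eqref{orth}: $\langle p_\lambda\rangle_{q,0}=q^{\|\lambda\|^2/2}$.

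For the other two, note that $(-xz^2;q)_\infty=(\ii\sqrt x\,z,-\ii\sqrt x\,z;s)_\infty$. We apply Eq. \eqref{gustafson} in base $s$ to the $2k$ parameters $\pm\ii\sqrt{x_i}$. In the denominator, the pair with a common index $i$ contributes $(x_i;s)_\infty=(x_i,sx_i;q)_\infty$. The four pairs with indices $i<j$ contribute $(x_ix_j;q)_\infty^2$, and the pairs involving $b$ contribute $(-b^2x_i;q)_\infty$. Hence
\[
\langle\Pi(x;-z^2)\rangle_{s,b}=\prod_i\frac1{(x_i,-b^2x_i;q)_\infty}\prod_{i<j}\frac1{(x_ix_j;q)_\infty}.
\]
Comparison with the Littlewood identities \eqref{lit1} and \eqref{lit2} shows that
\[
\langle p_\lambda(-z^2)\rangle_{s,0}=1,\qquad
\langle p_\lambda(-z^2)\rangle_{s,1}=\begin{cases}(q)_\lambda/(q^2)_\mu&\text{if }\lambda=2\mu,\ \mu\in\Lambda,\\0&\text{otherwise.}\end{cases}
\]
Insert these values into Eq. \eqref{power} and put $\lambda^i_j=n_i(j)$, except that $\lambda^r_j=2n_r(j)$ in type $C_r$. By Eq. \eqref{E}, the summand becomes $W(\mathbf n)$.
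\end{proof}

\section{Dual determinants}\label{sec5}
We now exchange the roles of $k$ and $r$. The argument is an elementary form of level-rank duality (cf. Ref. \cite{has}). It uses the theta series $g_u^\kappa$ and $h_u^\kappa$ of Eqs. \eqref{g} and \eqref{h}, with the following data:
\[
\begin{array}{c|cccccc}
&\sigma&\sigma^{1/2}&N&\kappa_0&f&y_*\\ \hline
A_r&q&q^{1/2}&\lceil r/2\rceil&r+2&h&1\\
B_r&s&\ii q^{1/4}&r&2r+2&h&\ii\\
C_r&s&\ii q^{1/4}&r&2r+1&g&\ii
\end{array}
\]
Let $U:=\{\frac r2,\frac r2-1,\ldots,\frac r2-N+1\}$ in type $A_r$, and $U:=\{1,\ldots,r\}$ otherwise. For $\kappa\in\kappa_0+2\mathbb{Z}_{\geq0}$ put
\begin{equation}\label{R}
R_\kappa(y_1,\ldots,y_N):=\frac{\det[f_u^\kappa(y_l)]_{1\leq l\leq N,\,u\in U}}{\det[f_u^{\circ}(y_l)]_{1\leq l\leq N,\,u\in U}},
\end{equation}
where $f_u^\circ$ is the term $m=0$ of the series $f_u^\kappa$.

Expanding the numerator writes $R_\kappa$ as a sum over $m\in\mathbb{Z}^N$. Each term is a symplectic character at $y$, or an odd orthogonal character at $-y$, times a coefficient of modulus at most $|\sigma|^{\sum_u(\kappa m_u^2/2+um_u)}$. On the torus these characters are polynomially bounded in $\kappa\|m\|$. So $R_\kappa$ is continuous there and tends to $1$ as $\kappa\to\infty$. We abbreviate $R_\kappa^*:=R_\kappa(y_*,\ldots,y_*)$.

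\begin{proposition}[Determinantal Formula]\label{det:prp}
One has $Z_k/Z_\infty=R^*_{\kappa_0+2k}$, and
\begin{equation}\label{Zinf}
Z_\infty=\begin{cases}
(q;q)_\infty^{-r(r+1)/2}&(A_r),\\
(-q^{1/2};q)_\infty^{r}\,(q;q)_\infty^{-r^2}&(B_r),\\
(q;q)_\infty^{-r(r-1)}(q^2;q^2)_\infty^{-r}&(C_r).
\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
Let $\kappa=\kappa_0+2k$. Let $D_d$ be the determinant \eqref{M1} in type $B_r$ and in type $A_r$ with $r$ even, the determinant \eqref{M2} in type $A_r$ with $r$ odd, and the determinant \eqref{M3} in type $C_r$. Put $w_l:=-\sigma^{1/2}y_l$ and $\vartheta(x):=(-\sigma^{1/2}x^{\pm1};\sigma)_\infty$. We have
\[
(w_l+w_l^{-1}-x-x^{-1})(\sigma w_l^{\pm1}x^{\pm1};\sigma)_\infty=w_l^{-1}\vartheta(xy_l)\vartheta(x/y_l).
\]
The product sides of the Macdonald identities therefore give
\begin{equation}\label{split}
D_{k+N}(z,w)\prod_lw_l^k=D_N(w)\,D_k(z)\prod_{j,l}\vartheta(z_jy_l)\vartheta(z_j/y_l).
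\end{equation}

Let $\rho=(1,2,\ldots,k)$ in types $A$ and $B$, and $\rho=(\frac12,\frac32,\ldots,k-\frac12)$ in type $C$. We extract the coefficient of $z^\rho$. For $0<u,u'<\kappa/2$, the coefficient of $x^{u'}$ in $g_u^\kappa(x)$ or $h_u^\kappa(x)$ is $\delta_{uu'}$. The coefficient of $z^\rho$ in $D_{k+N}(z,w)$ is thus its lower right $N\times N$ minor.

After multiplication by $w_l^k$, the entries of this minor are given by Eq. \eqref{shift}. In types $A$ and $B$ they are
\[
w_l^k\,g^\kappa_{k+j}(w_l)=-(-\sigma^{1/2})^{-j}y_l^{-\kappa_0/2}\,h^\kappa_{\kappa_0/2-j}(y_l),
\]
and in type $C$ they are
\[
w_l^k\,h^\kappa_{k+j-1/2}(w_l)=(-\sigma^{1/2})^{r+1-j}w_l^{-\kappa_0/2}\,g^\kappa_{r+1-j}(y_l),
\]
with $1\leq j\leq N$. The prefactors do not depend on $k$, and for $k=0$ the minor is $D_N(w)$. It follows that
\begin{equation}\label{dual}
[z^\rho]\Bigl(D_k(z)\prod_{j,l}\vartheta(z_jy_l)\vartheta(z_j/y_l)\Bigr)=\frac{R_\kappa(y)}{R_{\kappa_0}(y)}.
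\end{equation}

For $b=0$, the weight in Eq. \eqref{functional} times $(\sigma;\sigma)_\infty^k$ is the product of the determinant \eqref{M1} and $\det[z_i^{-j}-z_i^{j}]$. For $b=1$ it is the product of the determinant \eqref{M3} and $\det[z_i^{j-1/2}+z_i^{1/2-j}]$. By symmetry, for an invariant function $F$ the integrals $\langle F\rangle_{\sigma,0}$ and $\langle F\rangle_{\sigma,1}$ are the coefficients of $z^\rho$ in $F$ times \eqref{M1} and in $F$ times \eqref{M3}, respectively.

Now set all $y_l=y_*$. In type $A_r$ the product in Eq. \eqref{dual} becomes $\theta(z)^{2N}$. For odd $r$ one factor $\theta$ converts \eqref{M2} into \eqref{M1}, which leaves $\theta^r$. In types $B_r$ and $C_r$ the product becomes $\theta(-z^2)^r$, since $\vartheta(\ii x)\vartheta(-\ii x)=(-sx^{\pm2};q)_\infty$. In all cases Proposition \ref{int:prp} gives $Z_k=R_\kappa^*/R_{\kappa_0}^*$.

The value $R^*_{\kappa_0}$ is read off from Eqs. \eqref{M1}--\eqref{M3}. It is nonzero and equals the reciprocal of the right side of Eq. \eqref{Zinf}, where in types $B$ and $C$ one uses $(s,-s;s)_\infty=(q;q)_\infty$ and $(-s;s)_\infty=1/(s;q)_\infty$. Letting $k\to\infty$ gives $Z_\infty=1/R^*_{\kappa_0}$.
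\end{proof}

\section{Continuous-time limit}\label{sec6}
Put $q=e^{-\varepsilon}$ and let $\Prob_\varepsilon:=W/Z_\infty$, a probability measure on paths. The starting point $n(1)$ is random and escapes to infinity as $\varepsilon\to0$. We must therefore control the descent from infinity uniformly in $\varepsilon$.

\begin{proposition}[Descent from Infinity]\label{limit:prp}
The time $T_n$ is stochastically increasing in $n$, and it converges in law to a finite random variable $T$ as $\min_in_i\to\infty$. Under $\Prob_\varepsilon$, the rescaled length $\varepsilon\ell$ converges in law to $T$ as $\varepsilon\to0$.
\end{proposition}

\begin{proof}
\emph{Step 1: a fixed starting point.} Let $q^{E(n)}J(n)$ be the total weight of the paths with $n(1)=n$. Then $J(0)=1$ and
\[
J(n)=\sum_{0\leq m\leq n}\frac{q^{E(m)}J(m)}{[n-m]}.
\]
Under $\Prob_\varepsilon$ the path is a Markov chain with transition probabilities
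\[
\mathsf p(n,m)=\frac{q^{E(m)}J(m)}{[n-m]\,J(n)}\qquad(0\leq m\leq n).
\]
Move the term $m=n$ of the recurrence to the left. Induction on $|n|$ and Eq. \eqref{rec} then give $J(n)\sim\mathsf a(n)\,\varepsilon^{-2|n|}\prod_id_i^{-n_i}$, the dominant terms being those with $|n-m|=1$. Consequently
\[
\mathsf p(n,n)=e^{-\varepsilon E(n)},\qquad
\mathsf p(n,n-e_i)\sim\varepsilon\,\frac{\mathsf a(n-e_i)}{\mathsf a(n)},\qquad
\mathsf p(n,m)=O(\varepsilon^{|n-m|}).
\]
Only finitely many states lie below $n$. So, conditionally on $n(1)=n$, the variable $\varepsilon\ell$ converges in law to $T_n$.

\emph{Step 2: monotonicity.} Paths form a distributive lattice under entrywise maximum and minimum. The function $E$ is submodular because $\langle\alpha_i,\alpha_{i'}\rangle\leq0$ for $i\neq i'$. The sequences $m\mapsto1/(q^d;q^d)_m$ are log-concave. These two facts give
\[
W(\mathbf n)W(\mathbf n')\leq W(\mathbf n\vee\mathbf n')W(\mathbf n\wedge\mathbf n').
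\]
The four functions theorem \cite{ahl-day}, applied to an exhaustion by finite sublattices, yields $W(\mathcal X)W(\mathcal Y)\leq W(\mathcal X\vee\mathcal Y)W(\mathcal X\wedge\mathcal Y)$ for all sets of paths $\mathcal X,\mathcal Y$. For $n\leq n'$ take $\mathcal X=\{n(1)=n,\ \ell>k\}$ and $\mathcal Y=\{n(1)=n'\}$. The result is
\begin{equation}\label{mono}
\Prob_\varepsilon(\ell>k\mid n(1)=n)\leq\Prob_\varepsilon(\ell>k\mid n(1)=n').
\end{equation}
By Step 1, $T_n$ is stochastically increasing in $n$. The process visits at most one state for each value of $|n|$, so $\Ex\,T_n\leq\sum_{j\geq1}1/(cj^2)$. This proves the first assertion.

\emph{Step 3: lower bound.} Consider the paths with $n_i(1)=j$. Raising this entry by one is injective, and it multiplies the weight by at least $q^{\|\alpha_i\|^2(j+1/2)}/(1-q^{d_i(j+1)})$. Hence $\Prob_\varepsilon(n_i(1)=j)\to0$ for every $j$. Let $H$ be a positive integer and $\mathbf H:=(H,\ldots,H)$. Then $\Prob_\varepsilon(n(1)\geq\mathbf H)\to1$, so Eq. \eqref{mono} and Step 1 give
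\begin{equation}\label{lower}
\liminf_{\varepsilon\to0}\Prob_\varepsilon(\varepsilon\ell>t)\geq\Prob(T_{\mathbf H}>t).
\end{equation}

\emph{Step 4: upper bound.} Let $S:=\sum_jE(n(j))$. Each weight is $q^S$ times a power series in $q$ with nonnegative coefficients. By Eq. \eqref{Zinf},
\[
\Ex_\varepsilon S\leq q\frac{\mathrm d}{\mathrm dq}\log Z_\infty=O(\varepsilon^{-2}).
\]
Let $j_0:=\lceil\varepsilon^{-1/2}\rceil$. Paths decrease, so $cj_0|n(j_0)|^2\leq S$, and therefore $\varepsilon\,\Ex_\varepsilon|n(j_0)|=O(\varepsilon^{1/4})$.

Let $\tau$ be the first $j\geq j_0$ with $|n(j)|\leq H$. The mean sojourn time at $n\neq0$ is $(1-e^{-\varepsilon E(n)})^{-1}\leq1+1/(\varepsilon c|n|^2)$. As before, at most one state is visited for each value of $|n|$. Thus
\[
\varepsilon\,\Ex_\varepsilon\tau\leq\varepsilon j_0+\varepsilon\,\Ex_\varepsilon|n(j_0)|+\sum_{j>H}\frac1{cj^2}\leq\frac1{cH}+o(1).
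\]
Since $n(\tau)\leq\mathbf H$, the strong Markov property and Eq. \eqref{mono} bound the remaining length stochastically by that of a path started at $\mathbf H$. For $t'>t$ we obtain
\begin{equation}\label{upper}
\limsup_{\varepsilon\to0}\Prob_\varepsilon(\varepsilon\ell>t')\leq\frac1{cH(t'-t)}+\Prob(T\geq t).
\end{equation}
Letting $H\to\infty$ in Eqs. \eqref{lower} and \eqref{upper} proves the second assertion.
\end{proof}

\section{Absorption times}\label{sec7}
We can now state and prove the main result.

\begin{theorem}[Absorption Laws]\label{main:thm}
(i). For all $N\geq1$,
\[
T(A_{2N-1})\eqd2(M_N^+)^2\qquad\text{and}\qquad T(A_{2N})\eqd2(M_N^-)^2.
\]
(ii). For all $r\geq1$, with the two ensembles of bridges independent,
\[
T(B_r)\eqd4\max\bigl(M^+_{\lceil r/2\rceil},M^-_{\lfloor r/2\rfloor}\bigr)^2.
\]
(iii). For all $r\geq1$ and $t>0$,
\[
\Prob\bigl(T(C_r)\leq t\bigr)=\frac{(2\pi)^{r^2-r/2}}{t^{r^2/2}\,\prod_{j=1}^rj!}\sum_{x\in(\mathbb{Z}+\frac14)^r}e^{-2\pi^2\|x\|^2/t}\prod_{i<j}(x_i-x_j)^2 .
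\]
\end{theorem}

\begin{proof}
Fix $t>0$ and let $k=\lfloor t/\varepsilon\rfloor$ and $\kappa=\kappa_0+2k$. By Proposition \ref{det:prp}, $\Prob_\varepsilon(\varepsilon\ell\leq t)=R_\kappa^*$. We compute the limit of $R_\kappa^*$ as $\varepsilon\to0$. It will be continuous in $t$, so by Proposition \ref{limit:prp} it equals $\Prob(T\leq t)$.

Write $|\sigma|=e^{-\beta}$, so that $\beta=\varepsilon$ in type $A$ and $\beta=\varepsilon/2$ in types $B$ and $C$. Put $\delta:=\sqrt{\beta/\kappa}$ and $L:=\sqrt{\beta\kappa}$. Then $\delta\to0$, while $L^2\to2t$ in type $A$ and $L^2\to t$ in types $B$ and $C$. We substitute $y=y_*e^{\delta\eta}$ and use the identity
\begin{equation}\label{scale}
|\sigma|^{\kappa m^2/2+um}\,e^{\delta\eta(u+\kappa m)}=\Gamma(\delta u,\eta;Lm).
\end{equation}

(i). By Eq. \eqref{scale}, $h_u^\kappa(e^{\delta\eta})=K_L^\pm(\delta u,\eta)$, with the sign $+$ for odd $r$ and $-$ for even $r$. Hence
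\[
R_\kappa^*=G_N^\pm\bigl(L;(\delta u)_{u\in U},0\bigr)\longrightarrow G_N^\pm(\sqrt{2t};0,0)=\Prob\bigl(2(M_N^\pm)^2<t\bigr).
\]

(ii). Here $\kappa$ is even. The sign of $s^{\kappa m^2/2}$ cancels against $\ii^{\pm\kappa m}$, and we find
\[
h_u^\kappa(\ii e^{\delta\eta})=\ii^uK_L^\pm(\delta u,\eta),
\]
with the sign $+$ for odd $u$ and $-$ for even $u$. When all $\eta_l\to0$, the quotient \eqref{R} becomes a quotient of Wronskians at $\eta=0$, formed with the derivatives of orders $0,\ldots,r-1$. The kernel $K_L^+$ is even in $\eta$ and $K_L^-$ is odd. Both Wronskians thus split into two blocks, one pairing odd $u$ with even orders and one pairing even $u$ with odd orders. In the denominator these blocks are nonzero Vandermonde determinants. Therefore
\[
R_\kappa^*=G^+_{\lceil r/2\rceil}\bigl(L;(\delta u)_{u\text{ odd}},0\bigr)\,G^-_{\lfloor r/2\rfloor}\bigl(L;(\delta u)_{u\text{ even}},0\bigr).
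\]
Since $L\to\sqrt t$, the claim follows from Eq. \eqref{G}.

(iii). Here $\kappa$ is odd, and $\sigma^{\kappa m^2/2+um}=\ii^{\kappa m^2}(-1)^{um}|\sigma|^{\kappa m^2/2+um}$. Consider the derivative of order $\nu$ of $g_u^\kappa(\ii e^{\delta\eta})$ at $\eta=0$. The two halves of the $m$th term add up if $u+m+\nu$ is odd, and they cancel otherwise. The derivative is therefore $2\,\ii^uF_{\nu,u}(\delta u)$, where
\[
F_{\nu,u}(\xi):=\sum_{m\equiv\nu+u+1\ (\mathrm{mod}\ 2)}(-1)^{m(m+1)/2+um}\,\partial_\eta^\nu\Gamma(\xi,0;Lm).
\]
So $R_\kappa^*$ is $\det[F_{\nu,u}(\delta u)]_{0\leq\nu<r,\,u\in U}$ divided by the same determinant with only the terms $m=0$ kept.

The function $F_{\nu,u}$ depends on $u$ only through its parity. Since $\Gamma(-\xi,-\eta;-x)=\Gamma(\xi,\eta;x)$, it is even in $\xi$ for odd $u$ and odd in $\xi$ for even $u$. We take the confluent limit $\delta\to0$ separately in these two groups of columns. The same Vandermonde factors appear in numerator and denominator. The columns with odd $u$ produce the even $\xi$-derivatives and the others produce the odd ones, so that
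\[
\lim_{\varepsilon\to0}R_\kappa^*=\frac{\det[F^{(\nu')}_{\nu,\nu'+1}(0)]_{0\leq\nu,\nu'<r}}{\prod_{\nu<r}\nu!},\qquad\text{now with }L=\sqrt t.
\]

Let $\psi_{\nu\nu'}(x):=\partial_\xi^{\nu'}\partial_\eta^\nu\Gamma(0,0;x)$, which has the parity of $\nu+\nu'$. In the sum $\sum_{m\in\mathbb{Z}}\ii^m\psi_{\nu\nu'}(Lm)$, the terms with $m\not\equiv\nu+\nu'$ (mod $2$) cancel under $m\mapsto-m$. Moreover, $(-1)^{m(m+1)/2}$ equals $\ii^m$ for even $m$ and $\ii^{m+1}$ for odd $m$. It follows that
\[
F^{(\nu')}_{\nu,\nu'+1}(0)=\frac{\gamma_{\nu'}}{\gamma_\nu}\sum_{m\in\mathbb{Z}}\ii^m\psi_{\nu\nu'}(Lm),
\]
where $\gamma_\nu=1$ for even $\nu$ and $\gamma_\nu=\ii$ for odd $\nu$. The factors $\gamma$ do not affect the determinant. Neither does the factor $e^{(\xi^2+\eta^2)/2}$ in Eq. \eqref{Gamma}, which acts by unitriangular row and column operations. We are left with $\det[(-1)^\nu\Theta^{(\nu+\nu')}(0)]$, where by Poisson summation
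\[
\Theta(\xi):=\sum_{m\in\mathbb{Z}}\ii^me^{-(\xi+Lm)^2/2}=\frac{\sqrt{2\pi}}L\sum_{x\in\mathbb{Z}+\frac14}e^{-2\pi^2x^2/L^2-2\pi\ii x\xi/L}.
\]
The powers of $\ii$ and the signs cancel between rows and columns. What remains is the Hankel determinant of the moments $\frac{\sqrt{2\pi}}L\sum_x(2\pi x/L)^{\nu+\nu'}e^{-2\pi^2x^2/L^2}$. The Cauchy-Binet formula turns it into the stated sum.
\end{proof}

Parts (i) and (ii) show that $T(B_r)$ has the law of $2\max(T(A_r),T(A_{r-1}))$, where the two times are independent and $T(A_0):=0$. The sum in part (iii) is the $U(r)$ Yang-Mills partition function on the sphere considered in Ref. \cite{fms}, with the lattice shifted by $\frac14$.

Liechty \cite{lie} proved, for both signs, that $2^{11/6}N^{1/6}(M_N^\pm-\sqrt{2N})$ converges in law to the GOE Tracy-Widom distribution $F_1$. Equivalently, $(2(M_N^\pm)^2-4N)/(4N)^{1/3}$ converges to $F_1$. Combining this with Theorem \ref{main:thm} gives the behavior at large rank.

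\begin{corollary}[Tracy-Widom Fluctuations]
For every $x\in\mathbb{R}$,
\begin{align*}
\lim_{r\to\infty}\Prob\bigl(T(A_r)\leq2r+(2r)^{1/3}x\bigr)&=F_1(x),\\
\lim_{r\to\infty}\Prob\bigl(T(B_r)\leq4r+2(2r)^{1/3}x\bigr)&=F_1(x)^2.
\end{align*}
\end{corollary}

In particular, the reverse plane partition dynamics of Section \ref{sec2} empties a staircase of size $r$ at time about $2r$, with GOE fluctuations of order $r^{1/3}$. Our argument does not give the vanishing time of a single entry $\pi_{ij}$, and it does not cover type $D$ or the exceptional root systems.

\appendix
\section{Symmetric function and theta identities}\label{appA}
This appendix states the published identities used in Sections \ref{sec3}--\ref{sec5}.

The Cauchy identity \cite[Ch.~VI, (4.13)]{mac:book} and two of the Littlewood identities \cite[p.~349]{mac:book} read as follows at $t=0$:
\begin{subequations}
\begin{align}
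\sum_\lambda P_\lambda(x)Q_\lambda(x')&=\prod_{i,j}\frac1{(x_ix'_j;q)_\infty},\label{cauchy}\\
\sum_\lambda Q_\lambda(x)&=\prod_i\frac1{(x_i;q)_\infty}\prod_{i<j}\frac1{(x_ix_j;q)_\infty},\label{lit1}\\
\sum_\mu\frac{P_{2\mu}(x)}{(q^2)_\mu}&=\prod_i\frac1{(x_i^2;q^2)_\infty}\prod_{i<j}\frac1{(x_ix_j;q)_\infty}.\label{lit2}
\end{align}
We also need
\begin{equation}\label{warnaar}
\sum_{\lambda,\mu}q^{\|\lambda-\mu\|^2/2}Q_\lambda(x)Q_\mu(x')=\frac{\prod_i(-q^{1/2}x_i,-q^{1/2}x'_i;q)_\infty}{\prod_{i,j}(x_ix'_j;q)_\infty}.
\end{equation}
\end{subequations}
This is a form of Warnaar's identity for Hall-Littlewood functions \cite[Thm.~1.1]{war},
\[
\sum_{\lambda,\mu}q^{\sum_j\left(\binom{\lambda_j'}2+\binom{\mu_j'}2-\lambda_j'\mu_j'\right)}P^{\mathrm{HL}}_\lambda(x;q)P^{\mathrm{HL}}_\mu(y;q)=\prod_i\frac1{(1-x_i)(1-y_i)}\prod_{i,j}\frac{1-x_iy_j}{1-x_iy_j/q}.
\]
To pass to Eq. \eqref{warnaar}, multiply both alphabets by $q^{1/2}$. Then apply the automorphism that multiplies the $m$th power sum by $(-1)^{m-1}/(1-q^m)$. It sends $P_\lambda^{\mathrm{HL}}$ to $Q_{\lambda'}$ \cite[Ch.~VI, (5.1)]{mac:book}.

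Gustafson's $Sp(2k)$ Askey-Wilson integral \cite{gus} has $2k+2$ parameters. Taking them to be $a_1,\ldots,a_{2k},b,0$, all of modulus less than one, gives
\begin{equation}\label{gustafson}
\Bigl\langle\prod_{l=1}^{2k}\prod_{j=1}^k\frac1{(a_lz_j^{\pm1};\sigma)_\infty}\Bigr\rangle_{\sigma,b}=\prod_{l<l'}\frac1{(a_la_{l'};\sigma)_\infty}\prod_l\frac1{(ba_l;\sigma)_\infty}.
\end{equation}
Both sides are analytic in $|\sigma|<1$. The case $b=1$ follows by dominated convergence.

Finally, fix a square root $\sigma^{1/2}$ and an integer $\kappa\geq3$. For $u\in\mathbb{Z}$ and for $u\in\frac\kappa2+\mathbb{Z}$, respectively, let
\begin{subequations}
\begin{align}
g_u^\kappa(x)&:=\sum_{m\in\mathbb{Z}}\sigma^{\kappa m^2/2+um}\bigl(x^{u+\kappa m}-x^{-u-\kappa m}\bigr),\label{g}\\
h_u^\kappa(x)&:=\sum_{m\in\mathbb{Z}}(-1)^{\kappa m}\sigma^{\kappa m^2/2+um}\bigl(x^{u+\kappa m}-(-1)^\kappa x^{-u-\kappa m}\bigr).\label{h}
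\end{align}
\end{subequations}
The two series coincide for even $\kappa$. With $w=-\sigma^{1/2}y$, a shift of the summation index gives
\begin{equation}\label{shift}
\begin{aligned}
g_j^\kappa(w)&=-(-\sigma^{1/2})^{-j}y^{-\kappa/2}h^\kappa_{\kappa/2-j}(y),\\
h^\kappa_{\kappa/2-j}(w)&=(-\sigma^{1/2})^{j}w^{-\kappa/2}g_j^\kappa(y)\qquad(\kappa\text{ odd}).
\end{aligned}
\end{equation}
Put
\[
V_d:=(\sigma;\sigma)_\infty^d\prod_{i=1}^d(\sigma x_i^{\pm2};\sigma)_\infty\prod_{1\leq i<j\leq d}(x_j+x_j^{-1}-x_i-x_i^{-1})(\sigma x_i^{\pm1}x_j^{\pm1};\sigma)_\infty .
\]
The Macdonald identity of type $C_d$ and two forms of the identity of type $BC_d$ \cite{mac:affine,ros-sch} are the $d\times d$ determinant evaluations
\begin{subequations}
\begin{align}
\det[g_j^{2d+2}(x_i)]&=V_d\prod_i(x_i-x_i^{-1}),\label{M1}\\
\det[g_j^{2d+1}(x_i)]&=V_d\prod_i\frac{x_i-x_i^{-1}}{(-\sigma^{1/2}x_i^{\pm1};\sigma)_\infty},\label{M2}\\
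\det[h_{j-1/2}^{2d+1}(x_i)]&=V_d\prod_i\frac{x_i^{1/2}+x_i^{-1/2}}{(\sigma x_i^{\pm1};\sigma)_\infty}.\label{M3}
\end{align}
\end{subequations}

\end{document}
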